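# Syzygies of the 2×2 permanents of an m×n matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesmundo, Huang, Schenck and Weyman computed the Betti numbers of the ideal of 2×2 permanents of a generic 2×n matrix. That ideal is radical. For every m and n we compute the whole Betti table of the radical. For the ideal itself, with 3 ≤ m ≤ n, we show that the quotient has regularity m, and we determine its Betti table up to fewer than 2(m+n) unknown integers.

## 1. Results

Let $\Bbbk$ be a field of characteristic zero, let $2\le m\le n$ with $n\ge3$, and let $S=\Bbbk[x_{ij}]$ be the coordinate ring of $m\times n$ matrices. Let $P$ be the ideal of $2\times2$ permanents, and put
$$A=S/P,\qquad B=S/\sqrt P .$$
We record row $r$ of the Betti table of a module $M$ by
$$\rho_r^M(t)=\sum_j\beta_{j-r,j}(M)\,t^j .$$

### Previous work

Laubenbacher and Swanson [LS] found a Gröbner basis and a primary decomposition of $P$. They showed that $A=B$ exactly when $m=2$, and that $A$ has depth zero otherwise. Efremenko, Landsberg, Schenck and Weyman [ELSW] computed the linear strand and the Hilbert function for square matrices.

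For $m=2$, Hoang and Kahle [HK] found the Hilbert series, depth and regularity. Gesmundo, Huang, Schenck and Weyman [GHSW] found all Betti numbers in that case, and Zoromski [Z] described the equivariant structure. For $m\ge3$ I know of no earlier general formula for any nonlinear row.

### Notation

Identify the variables with the edges of the complete bipartite graph $K=K_{m,n}$, whose vertices are the rows and columns. A *graph* $G$ is a set of edges of $K$, its vertices are their endpoints, and $|G|$ is its number of edges. A *square* is a 4-cycle. Let $X_G$ be the 2-complex obtained from $G$ by attaching a disc to each square. Write $b_i(X)=\dim H^i(X;\Bbbk)$.

Put $\tau=1+t$ and $\sigma=\binom m2\binom n2$, and define
$$\ell=\sum_{d\ge2}\binom md\binom nd\binom{2d-2}{d-2}t^d,$$
$$\chi=(1-m-n)\tau^{mn}+m\tau^{mn-n}+n\tau^{mn-m}+mn\,t\,\tau^{mn-1}+\sigma t^2(1-t)\tau^{mn-3}.$$

Let $\Delta$ range over the simplicial complexes with vertex set exactly $\{1,\dots,m\}$. Put $F_\Delta=\sum_{F\in\Delta}t^{|F|}$, including the empty face. Define integers $\kappa_\Delta$, independent of $n$, by
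$$\sum_{\Delta'\supseteq\Delta}\kappa_{\Delta'}=b_1(\Delta)-b_0(\Delta).$$

**Theorem A.** The ring $B$ has regularity 3 and projective dimension $mn-3$. Its Betti table is given by $\rho_0^B=1$, $\rho_1^B=\ell$, $\rho_2^B=\chi-1+\ell+\rho_3^B$, and
$$\begin{aligned}\rho_3^B&=\sum_{G\subseteq K}b_2(X_G)\,t^{|G|}\\
&=\sigma t^4\tau^{mn-4}-mn\,t\,\tau^{mn-1}+(m+n)\tau^{mn}-n\tau^{mn-m}+\sum_\Delta\kappa_\Delta F_\Delta^{\,n}.\end{aligned}$$

For $m=2$, a graph with $w\ge1$ full columns has $b_2(X_G)=\binom{w-1}2$, and Theorem A becomes the main theorem of [GHSW]. For $m=3$ the last sum is
$$-\tau^{3n}+(1+3t+3t^2)^n-3(1+3t+2t^2)^n .$$

To describe $A$ we need two more polynomials. For $1\le r\le m$, let
$$\varepsilon_r=\sum_{\lambda,\mu}\dim \mathbb S_{(r+1+\lambda_1,\dots,r+1+\lambda_r,\,\mu')}\Bbbk^m\cdot\dim \mathbb S_{(r+1+\mu_1,\dots,r+1+\mu_r,\,\lambda')}\Bbbk^n\cdot t^{r(r+1)+|\lambda|+|\mu|}.$$
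Here $\mathbb S$ denotes a Schur functor and a prime denotes the conjugate partition. The sum is over partitions $\lambda,\mu$ with at most $r$ parts, with $\lambda_1\le n-r$ and $\mu_1\le m-r$. Thus $\deg\varepsilon_r=r(m+n+1-r)$. Put $\varepsilon_r=0$ for $r>m$.

Write $(a)_k=a(a-1)\cdots(a-k+1)$. Define $W_{a,b}=W_{b,a}$ by $W_{1,b}=(b-1)t^b$ and, for $2\le a\le b$,
$$W_{a,b}=\Big(\sum_{k=1}^{a-1}(a)_k(b)_k+a!\,(b)_{a-1}(2^{b-a}-1)\Big)t^{a+b-1}+\delta_{ab}\frac{a!\,(a-1)!}2\,t^{2a}.$$
Finally, let
$$\Psi=\sum_j\psi_jt^j=\sum_{a=1}^m\sum_{b=1}^n\binom ma\binom nb W_{a,b}\,\tau^{(m-a)(n-b)}.$$

**Theorem B.** Let $3\le m\le n$. Then $\rho^A_0=1$, $\rho_1^A=\ell$, and the following hold.

1. The regularity of $A$ is $m$, and $\rho_r^A=\varepsilon_r$ for all $r\ge4$.
2. $\rho_3^A=\rho_2^A+\varepsilon_1-\varepsilon_2+\varepsilon_3-\ell-\chi+(1-mn\,t+\sigma t^2)\tau^{mn}$.
3. $\beta_{j-2,j}(A)=\psi_j$ for all $j\ge2(m+n)$.
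4. The threshold in (3) is optimal up to an additive constant: if $m+n\ge11$ and $j=2(m+n)-10$, then $\beta_{j-2,j}(A)>\psi_j$.

**What is new, and what remains open.** The linear row and the Hilbert series are essentially in [ELSW]; I include short proofs for rectangular matrices. The nonlinear rows for $m\ge3$ are the new results. Theorem A is complete. Theorem B does not determine $\beta_{j-2,j}(A)$ and $\beta_{j-3,j}(A)$ separately for $5\le j<2(m+n)$, but only their difference. For $m=n$ this leaves $4n-5$ unknown integers in a table with about $n^3/3$ nonzero entries.

Corollary 5.5(2) in the arXiv version of [LS] states a larger lower bound for the regularity. Its proof equates the regularity of a finite-length module with its length, whereas it equals the top degree. The corrected argument gives $\operatorname{reg}A\ge m$, in agreement with Theorem B.

## 2. Preliminaries

### The ring $A$

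The *multidegree* $\alpha$ of a monomial assigns to each vertex its degree in the corresponding multigraph. It is *squarefree* if $\alpha\le1$. It has *shape* $(a,b)$ if its support consists of $a$ rows and $b$ columns. The following lemma reformulates results of [LS].

**Lemma 1.** All monomials of a given multidegree $\alpha\neq0$ agree in $A$ up to sign. They are nonzero exactly in these cases:

- (I) $a=1$ or $b=1$;
- (II) $a=b=2$;
- (III) $\alpha$ is squarefree and $a=b\ge3$.

The monomials of type (III) span $\sqrt P/P$.

*Proof.* Two monomials of the same multidegree differ by permuting the column indices of their factors. A transposition changes the class in $A$ by at most a sign.

Type (I) is nonzero because $P_\alpha=0$. Type (II) is nonzero because setting the variables outside its square to zero gives a domain, defined by one irreducible quadric. Type (III) is nonzero because of the surjection
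$$A\to E:=\bigoplus_d\textstyle\bigwedge^d\Bbbk^m\otimes\bigwedge^d\Bbbk^n,\qquad x_{ij}\mapsto u_i\otimes v_j,$$
where $u_i$ and $v_j$ are the standard basis vectors.

In every other case, up to transposing the matrix, $a\ge2$, $b\ge3$, and some row has $\alpha\ge2$. After renumbering, some monomial of multidegree $\alpha$ is divisible by
$$x_{11}x_{12}x_{23}=-x_{11}x_{13}x_{22}=x_{12}x_{13}x_{21}=-x_{11}x_{12}x_{23},$$
which is therefore zero.

It follows that the monomials of type (III) span a nilpotent ideal. The quotient embeds in the product of the domains obtained by keeping one row, one column or one square. Hence it is reduced. ∎

Each square supports $(d-1)^2$ multidegrees of type (II) and degree $d$. So the Hilbert series of $B$ is
$$\mathrm{HS}_B=1-m-n+\frac m{(1-t)^n}+\frac n{(1-t)^m}-\frac{mn\,t}{1-t}+\frac{\sigma t^2(1+t)}{(1-t)^3},$$
and $\tau^{mn}\mathrm{HS}_B(-t)=\chi$.

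Let $J=\ker(A\to E)$. It is the sum of the non-squarefree components of $A$. It is generated by the products $x_ex_f$ with $e,f$ equal or adjacent.

Thus $E=S/I_{1\times2}$, where $I_{1\times2}$ is generated by the $2\times 2$ permanents with repeated rows and columns allowed. Raicu and Weyman [RW, Theorem 3.1, case $a=1$, $b=2$] proved that
$$\rho_r^E=\varepsilon_r\qquad(r\ge1).\tag{RW}$$
Their result is equivariant: the Tor modules are the sums of the representations listed in the definition of $\varepsilon_r$. The idea of comparing $P$ with $I_{1\times2}$ comes from [ELSW], where it is used for the linear strand.

### Koszul homology

Let $\Lambda$ be the exterior algebra on symbols $\theta_e$, $e\in K$, where $\theta_e$ has the same multidegree as $x_e$. Write $\theta_G$ for its monomials and $\partial_e$ for its anticommuting partial derivatives.

Let $T^r(M)$ be the cohomology of $\Lambda\otimes M$ at $\Lambda\otimes M_r$ for the Koszul differential $\sum_e\partial_e\otimes x_e$. Then
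$$T^r(M)_j=\operatorname{Tor}^S_{j-r}(M,\Bbbk)_j .$$
The space $T^r(M)$ depends only on $M$ in degrees $r-1,r,r+1$. Short exact sequences give long exact sequences in $T^\bullet$, and
$$\sum_r(-1)^r\rho_r^M=\tau^{mn}\,\mathrm{HS}_M(-t).\tag{Eu}$$

**Lemma 2.** $\rho_1^A=\rho_1^B=\ell$.

*Proof.* The rings $A$ and $B$ agree in degrees at most 2, so $T^1(B)=T^1(A)\cong T^2(P)$. This is the space of cycles $\sum_Q\phi_Q\otimes\pi_Q$, where $\pi_Q$ is the permanent of the square $Q$. Take a nonzero cycle of multidegree $\alpha$, so that
$$\sum_{e,Q}\partial_e\phi_Q\otimes x_e\pi_Q=0.$$

The cubics $x_e\pi_Q$ with $e$ meeting a vertex of $Q$ are those of non-squarefree multidegree. They are linearly independent. Indeed, a multidegree of shape $(2,2)$ contains one of them. A multidegree of shape $(2,3)$ or $(3,2)$ contains three, and by Lemma 1 they span a three-dimensional component of $S$. Hence $\phi_Q$ involves no edge meeting $Q$.

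Suppose $\alpha(v)\ge2$. Then $v$ lies on no square $Q$ with $\phi_Q\ne0$. For each edge $e$ at $v$, the coefficient of $x_e$ gives $\sum_Q\partial_e\phi_Q\otimes\pi_Q=0$. So no $\phi_Q$ involves an edge at $v$, a contradiction.

Thus $\alpha$ is squarefree. In squarefree multidegrees the Koszul complexes of $A$ and $E$ coincide. By (RW),
$$T^1(E)_d=\bigoplus_{a+b=d-2}\mathbb S_{(a+2,1^b)}\Bbbk^m\otimes\mathbb S_{(b+2,1^a)}\Bbbk^n .$$
Each of its $\binom md\binom nd$ squarefree weight spaces has dimension $\sum_{a+b=d-2}\binom{d-1}b\binom{d-1}a=\binom{2d-2}{d-2}$. ∎

## 3. Proof of Theorem A

Let $D=S/(x_ex_f: e,f\text{ disjoint})$. As I recall, the proof in [Z] for $m=2$ also passes through this monomial ideal. The ring $D$ has the monomials of type (I), together with 1, as a basis. Lemma 1 gives an exact sequence
$$0\to\bigoplus_Q\Omega_Q\to B\to D\to0,\tag{3.1}$$
where $\Omega_Q$ is spanned by the monomials of type (II) on the square $Q$. Variables outside $Q$ annihilate $\Omega_Q$.

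Setting the variables outside $Q$ to zero maps (3.1) to an exact sequence
$$0\to\Omega_Q\to B_Q\to D_Q\to0,\tag{3.2}$$
and the map on the left is the projection. The ring $B_Q$ is a domain defined by $mn-4$ variables and one quadric, and $\Omega_Q\cong B_Q(-2)$. Therefore:

- $T^r(B_Q)=0$ for $r\ge2$;
- $T^r(\Omega_Q)=0$ unless $r\in\{2,3\}$;
- $T^2(\Omega_Q)_j=0$ for $j>mn-2$.

In particular, the connecting map $T^2(D_Q)\to T^3(\Omega_Q)$ of (3.2) is an isomorphism.

For a graph $G$, let $\Gamma_G$ be the simplicial complex whose faces are the sets of edges of $G$ with a common vertex. Hochster's formula [MS, Corollary 5.12] gives
$$T^r(D)=\bigoplus_G\tilde H^{r-1}(\Gamma_G),\qquad T^r(D_Q)=\bigoplus_G\tilde H^{r-1}(\Gamma_{G\cap Q}),$$
with the summand for $G$ in degree $|G|$. The map between these is restriction, because the parts of the Koszul complexes in $\mathbb Z^{mn}$-degree $G$ are the augmented cochain complexes.

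The complex $\Gamma_G$ is covered by one simplex for each vertex of $G$, and the nerve of this cover is $G$. So $H^*(\Gamma_G)\cong H^*(G)$, compatibly with restriction to subgraphs. Hence $T^r(D)=0$ for $r\ge3$, and (3.1) gives
$$T^r(B)=0\qquad(r\ge4).\tag{3.3}$$

By naturality, the connecting map $T^2(D)\to\bigoplus_QT^3(\Omega_Q)$ of (3.1) is the direct sum over $G$ of the restriction maps
$$H^1(G)\to\bigoplus_{Q\subseteq G}H^1(Q).$$
Such a map has kernel $H^1(X_G)$ and cokernel $H^2(X_G)$. We obtain
$$T^3(B)\cong\bigoplus_GH^2(X_G)$$
and an exact sequence
$$\bigoplus_QT^2(\Omega_Q)\to T^2(B)\to\bigoplus_GH^1(X_G)\to0.\tag{3.4}$$
This proves the first formula for $\rho_3^B$. The formula for $\rho_2^B$ follows from (Eu), Lemma 2 and (3.3).

**The second formula.** Add the missing rows to $X_G$ as isolated vertices. Let $\Delta_G$ be the simplicial complex on the rows generated by all singletons and all neighbourhoods of columns. Clearly $b_0(X_G)=b_0(\Delta_G)$.

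Also $b_1(X_G)=b_1(\Delta_G)$; compare [M] for fundamental groups. To see this, orient all edges from columns to rows. A 1-cocycle on $X_G$ is a function $\phi$ on edges such that $\phi(ij)-\phi(i'j)$ is independent of the common neighbour $j$ of the rows $i,i'$. These differences form a 1-cocycle on $\Delta_G$. Every 1-cocycle on $\Delta_G$ arises in this way, since each column neighbourhood is a simplex. The kernel consists of the coboundaries of functions on the columns. The coboundaries of functions on the rows map onto the coboundaries of $\Delta_G$. This proves the equality.

The Euler characteristic of $X_G$ now gives
$$b_2(X_G)=\#\{\text{squares in }G\}-|G|+m+\#\{\text{columns meeting }G\}+\sum_{\Delta\supseteq\Delta_G}\kappa_\Delta .$$
Multiply by $t^{|G|}$ and sum over $G$. Since $\sum_{G:\Delta_G\subseteq\Delta}t^{|G|}=F_\Delta^{\,n}$, the second formula follows.

**Regularity and projective dimension.** The complex $\Delta_K$ is a simplex, so $b_1(X_K)=0$ and
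$$\beta_{mn-3,mn}(B)=b_2(X_K)=\sigma-(m-1)(n-1)>0.$$
Row 3 vanishes in degrees above $mn$. Row 2 vanishes in degrees above $mn-1$ by (3.4). Row 1 vanishes in degrees above $m$. So the regularity is 3 and the projective dimension is $mn-3$. ∎

*Remark.* The computation of row 3 uses only $\operatorname{char}\Bbbk\ne2$. Every finite simplicial complex is some $\Delta_G$. Taking one with $p$-torsion in $H_1$ shows that, for each odd prime $p$ and all large $m,n$, row 3 of $B$ in characteristic $p$ differs from row 3 in characteristic zero.

## 4. Proof of Theorem B(1) and (2)

By Lemma 1, the map $J\to B$ is an isomorphism in degrees at least 3. So $T^r(J)=0$ for $r\ge4$, by (3.3). The sequence $0\to J\to A\to E\to0$ then shows that $T^r(A)\to T^r(E)$ is bijective for $r\ge4$ and surjective for $r=3$. Since $\varepsilon_m\ne0$, (RW) gives (1).

For (2), subtract (Eu) for $E$ from (Eu) for $A$. Then use (1), Lemma 2 and
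$$\mathrm{HS}_A-\mathrm{HS}_E=\mathrm{HS}_B-(1+mn\,t+\sigma t^2).\qquad∎$$

For later use, consider the exact sequence $T^1(E)\to T^2(J)\to T^2(A)\to T^2(E)$. Since $\deg\varepsilon_1=m+n$ and $\deg\varepsilon_2=2(m+n)-2$,
$$T^2(J)_j\to T^2(A)_j\ \text{ is injective for }j>m+n\text{ and bijective for }j\ge2(m+n).\tag{4.1}$$

## 5. The cycles of $J$

Since $J_1=0$, the space $T^2(J)$ consists of the cycles
$$\zeta=\sum_eg_e\otimes x_e^2+\sum_{\{e,f\}}h_{ef}\otimes x_ex_f .$$
Here $g_e$ and $h_{ef}=h_{fe}$ lie in $\Lambda$, and $\{e,f\}$ ranges over pairs of distinct adjacent edges.

By Lemma 1, $J_3$ has a basis consisting of the cubic monomials of type (I) and the monomials $x_e^2x_{e'}$ with $e,e'$ disjoint. If $e,f,e',f'$ are the consecutive sides of a square, then $x_ex_fx_{f'}=-x_e^2x_{e'}$. For adjacent $e,f$, the product of $x_ex_f$ with a variable disjoint from both is zero. Hence $\zeta$ is a cycle exactly when the following hold:

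- **(C1)** $\partial_eg_e=0$.
- **(C2)** $\partial_fg_e+\partial_eh_{ef}=0$ for distinct adjacent edges $e,f$.
- **(C3)** $\partial_eh_{ff'}+\partial_fh_{f'e}+\partial_{f'}h_{ef}=0$ for distinct edges $e,f,f'$ at one vertex.
- **(C4)** $\partial_{e'}g_e=\partial_{f'}h_{ef}+\partial_fh_{ef'}$ for each square $e,f,e',f'$.

Call a pair $(G,e)$ with $e\in G$ *live* if $\theta_{G-e}$ occurs in $g_e$. We call $e$ its *marked edge*. By (C1), every monomial of $g_e$ comes from a live pair.

For adjacent $e,f\in G$, define $c_G(e,f)\in\Bbbk$ by writing the $\theta_{G-e-f}$ term of $h_{ef}$ as $c_G(e,f)\,\partial_e\partial_f\theta_G$. Then $c_G(e,f)=-c_G(f,e)$. By (C3), three edges of $G$ at one vertex satisfy
$$c_G(e,f)+c_G(f,f')+c_G(f',e)=0.$$
So $c_G$ is a 1-cocycle on $\Gamma_G$.

Let $(f,e,f')$ be a three-edge path in $G$, and let $e'\in K$ complete it to a square. The $\theta_{G-e-f-f'}$ term on the right of (C4) is
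$$\big(c_G(f',e)-c_G(f,e)\big)\,\partial_f\partial_{f'}\partial_e\theta_G .$$
Therefore
$$c_G(f,e)\ne c_G(f',e)\iff e'\notin G\text{ and }(G-f-f'+e',\,e)\text{ is live}.\tag{5.1}$$

**Proposition 3.** The cycles of degree $j$ with all $g_e=0$ form a space of dimension $\psi_j$.

*Proof.* When all $g_e$ vanish, (C2) says that $h_{ef}$ involves neither $\theta_e$ nor $\theta_f$. So $\zeta$ is determined by the functions $c_G$, and (C3) and (C4) split into separate conditions for each $G$. The space in question is $\bigoplus_{|G|=j}Z(G)$, where $Z(G)$ consists of the 1-cocycles $c$ on $\Gamma_G$ with $c(f,e)=c(f',e)$ for every path $(f,e,f')$.

The space $Z(G)$ is the direct sum of the corresponding spaces for the components of $G$. For a star with $b$ edges it has dimension $b-1$.

Let $G$ be connected and not a star. Call an edge *inner* if neither endpoint is a leaf. The inner edges form a connected graph containing all non-leaf vertices. The path conditions say that, for each inner edge $e$, the value $c(f,e)$ is the same for all $f$ adjacent to $e$. Call this value $\gamma(e)$. By the cocycle condition, $\gamma$ determines $c$.

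If inner edges $e_1,e_2$ meet at $v$, then $\gamma(e_2)=c(e_1,e_2)=-\gamma(e_1)$. So $\dim Z(G)\le1$. If there is a third edge $f$ at $v$, then
$$0=c(f,e_1)+c(e_1,e_2)+c(e_2,f)=\gamma(e_1),$$
and $Z(G)=0$.

In the remaining case, every vertex on two inner edges has degree 2. Then $G$ is an even cycle or a *double broom*: a central path with at least one edge, with one or more leaves attached at each end. Alternating values $\gamma=\pm1$ give a nonzero element, so $\dim Z(G)=1$.

We count these graphs on a given set of $a$ rows and $b$ columns, where $2\le a\le b$.

- There are $\delta_{ab}\,a!(a-1)!/2$ cycles.
- For $1\le k<a$, there are $(a)_k(b)_k$ double brooms whose central path has $2k$ vertices. The ends lie on opposite sides, so the attachment of the leaves is forced.
- If the central path has an odd number of vertices, it contains the whole smaller side and has both ends there. This gives $\frac12a!\,(b)_{a-1}(2^{b-a+1}-2)$ double brooms.

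So $W_{a,b}$ is the sum of $\dim Z(C)\,t^{|C|}$ over the connected graphs $C$ on these vertices. If $C$ is a component of $G$, the rest of $G$ is an arbitrary subgraph of $K_{m-a,n-b}$. Summing gives $\Psi$. ∎

## 6. Vanishing of the coefficients $g_e$

In the next two lemmas $\zeta$ has a single multidegree $\alpha$. For a live pair $(G,e)$ we then have $\deg_G=\alpha-1$ at the endpoints of $e$, and $\deg_G=\alpha$ elsewhere.

**Lemma 4.** Let $(G,uv)$ be live and let $u,v,w,z$ be the vertices of a path in $G$.

- *Slide.* We have $uz\notin G$, and $(G-wz+uz,\ vw)$ is live.
- *Exchange.* If $us\in G$ and $s\ne v$, then $(G-wz-us+uz+ws,\ uv)$ is live.

*Proof.* Put $e=uv$, $f=vw$, $e'=wz$ and $f'=uz$. Apply $\partial_f$ to (C4) and use (C2):
$$\partial_f\partial_{e'}g_e=-\partial_{f'}\partial_fh_{ef}=\partial_{f'}\partial_eg_f .$$
The monomial $\theta_{G-e-f-e'}$ occurs on the left, hence on the right. So $f'\notin G$, and $\theta_{G-f-e'+f'}$ occurs in $g_f$. This is the slide. Sliding again along $w,v,u,s$ gives the exchange. ∎

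**Lemma 5.** If $(G,uv)$ is live, $\alpha(u)\ge4$ and $\alpha(v)\ge3$, then the component of $G$ containing $uv$ is a tree.

*Proof.* Put $e=uv$ and suppose the claim fails. Consider all live pairs $(G,e)$ and all connected $L\subseteq G$ containing both $e$ and a cycle. Choose them with $|L|$ minimal.

Then $L$ has exactly one cycle, and every leaf of $L$ is an endpoint of $e$. So $L$ is either a cycle through $e$, or a cycle with an attached path ending in $e$.

*Case 1: $L$ is a cycle.* Let $u,v,w,z$ be consecutive vertices of $L$. By Lemma 4, $uz\notin G$, so $|L|\ge6$. Since $\deg_Gu\ge3$, there is an edge $us\in G\setminus L$. The exchange gives a live pair $(G',e)$ with
$$G'\supseteq L-vw-wz+uz.$$
This subgraph is a cycle with $e$ attached, and it has $|L|-1$ edges. This contradicts minimality.

*Case 2: $L$ has a leaf $p$.* Write $e=pq$ and choose a path $p,q,w,z$ in $L$. Since $\deg_Gp\ge2$, there is an edge $ps\in G\setminus L$. The exchange gives a live pair $(G',e)$ with $G'\supseteq L':=L-wz+pz$.

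If $\deg_Lw=2$, then $L'-qw$ is connected, contains $e$ and a cycle, and is smaller than $L$. If $\deg_Lw=3$, then $L'$ is a cycle through $e$ with $|L'|=|L|$, and Case 1 applies to it. Both are contradictions. ∎

**Proposition 6.** If $\zeta\in T^2(J)_j$ and $j\ge2(m+n)$, then all $g_e$ vanish.

*Proof.* Suppose $\theta_{H_0}$ occurs in $g_e$. Then $e\notin H_0$ and $|H_0|=j-2\ge2(m+n)-2$.

**Step 1: reduction to minimum degree 3.** Write $\nu(H)$ for the number of vertices of $H$. Choose a minimal nonempty $H\subseteq H_0$ with
$$|H|\ge2\nu(H)-2.\tag{6.1}$$
Such a graph has at least three edges. Deleting a vertex of degree at most 2 would preserve (6.1). So $H$ has minimum degree at least 3.

Each $\partial_f$ anticommutes with the Koszul differential, so it preserves $T^2(J)$. Apply $\partial_f$ to $\zeta$ for all $f\in H_0\setminus H$, and take the appropriate multihomogeneous component. We may thus assume that $\zeta$ has a single multidegree $\alpha$ and that $(H+e,e)$ is live.

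Now $\alpha\ge3$ on its support, except that an endpoint of $e$ outside $H$ has $\alpha=2$. In particular, at most one row and at most one column have $\alpha=2$. Call a vertex *heavy* if $\alpha\ge4$ there.

**Step 2: if $(G,f)$ is live, then no edge of $G$ equal or adjacent to $f$ has a heavy endpoint.**

Let $f'\in G$ be adjacent to $f$. Its endpoint outside $f$ has degree at least 2 in $G$, so a slide gives a live pair with marked edge $f'$. It is therefore enough to rule out a marked edge $pq$ with $p$ heavy.

If $\alpha(q)=2$, slide the mark to another edge $pq'$. Since $q'$ is on the same side as $q$, we have $\alpha(q')\ge3$. So we may assume $\alpha(q)\ge3$. Then every vertex of $G$ has degree at least 2, so every component contains a cycle. This contradicts Lemma 5.

In particular $e$ is disjoint from $H$, because a common vertex would be heavy. So the heavy vertices are the vertices of degree at least 4 in $H$.

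**Step 3: some vertex of $H$ has two heavy neighbours.**

Put $\nu=\nu(H)$. By (6.1),
$$\sum_{p\text{ heavy}}(\deg_Hp-3)=2|H|-3\nu\ge\nu-4 .$$
Each side of $H$ has at least three vertices. So $\nu\ge6$ and all degrees are at most $\nu-3$. If there is at most one heavy vertex, the sum is at most $\nu-6$. If there are $k\ge2$ heavy vertices with pairwise disjoint neighbourhoods, it is at most $\nu-3k\le\nu-6$. Both are impossible.

**Step 4: the contradiction.**

Let $z,w,z'$ be a path in $H$ with $z$ and $z'$ heavy. Write $e=uv$ so that $z,u,v,w$ is a path in $K$. Put
$$G=H-zw+zu+uv+vw,\qquad c=c_G .$$
Let $f$ be either $zu$ or $vw$, and let $p\in\{z,w\}$ be its endpoint in $H$. We claim that $c(f,e)=0$.

Since $\deg_Gp\ge3$, we can choose two further edges $a,b\in G$ at $p$ such that $a$ has a heavy endpoint. If $p=z$ any choice works, and if $p=w$ we take $a=wz'$. Let $a'\ne a$ be an edge of $G$ at the other end of $a$.

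By Step 2, no pair with marked edge $a$ is live. Applying (5.1) to the paths $(f,a,a')$ and $(b,a,a')$ gives
$$c(f,a)=c(a',a)=c(b,a).$$
The cocycle condition at $p$ then gives $c(b,f)=0$.

Next apply (5.1) to the path $(b,f,e)$. The pair appearing there has marked edge $f$, and its graph still contains $a$. By Step 2 it is not live. Hence $c(e,f)=c(b,f)=0$, which proves the claim.

So $c(zu,e)=c(vw,e)=0$. But $zw\notin G$ and $(H+e,e)$ is live. By (5.1) for the path $(zu,e,vw)$, these two values are different. This is a contradiction. ∎

## 7. Proof of Theorem B(3) and (4)

Part (3) follows from (4.1) and Propositions 3 and 6.

For (4), we construct a cycle with some $g_e\ne0$. Let $i,k$ denote distinct rows and $p,q$ distinct columns, all with index at least 3. Put
$$\eta_i=\theta_{i1}\theta_{i2},\qquad\omega_p=\theta_{1p}\theta_{2p},\qquad\Theta=\prod_i\eta_i\prod_p\omega_p .$$
These factors commute. Writing division for the omission of factors, set
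$$\begin{aligned}
g_{ip}&=\Theta/(\eta_i\omega_p),\\
h_{ip,iq}&=(\theta_{1p}\theta_{2q}+\theta_{1q}\theta_{2p})\,\Theta/(\eta_i\omega_p\omega_q),\\
h_{ip,kp}&=(\theta_{i1}\theta_{k2}+\theta_{k1}\theta_{i2})\,\Theta/(\eta_i\eta_k\omega_p).
\end{aligned}$$
Set all other coefficients to zero.

No $g_e$ involves an edge meeting $e$, and no $h_{ef}$ involves an edge at the common vertex of $e$ and $f$. So (C1)–(C3) hold term by term.

In (C4), all terms vanish unless $e=ip$ and $e'$ is one of $1q,2q,k1,k2$. For $e'=1q$, both sides equal $\theta_{2q}\Theta/(\eta_i\omega_p\omega_q)$. For $e'=2q$, both equal $-\theta_{1q}\Theta/(\eta_i\omega_p\omega_q)$. The other two cases follow by transposition.

This cycle has degree $j=2(m+n)-10$ and lies outside the space of Proposition 3. So $\dim T^2(J)_j>\psi_j$. If $m+n\ge11$, then $j>m+n$, and (4.1) gives $\beta_{j-2,j}(A)>\psi_j$. ∎
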